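\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Bscr}{\mathcal{B}}
\newcommand{\Dscr}{\mathcal{D}}
\newcommand{\Kscr}{\mathcal{K}}
\newcommand{\Oscr}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Lotimes}{\overset{L}{\otimes}}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Qch}{Qch}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Non-Fourier-Mukai functors from derivations]
{Non-Fourier-Mukai functors from derivations of the function field}
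\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, explicit construction of a non-Fourier-Mukai functor
$D^b(\coh(X))\to D^b(\coh(\PP^3))$ for every smooth projective scheme $X$ of
dimension $\ge 3$ over any field. No tilting bundle is needed.
\end{abstract}
\maketitle

\section{Introduction}
We work over an arbitrary field $k$; categories, functors and derivations are
$k$-linear. Rizzardo, Van den Bergh and Neeman \cite{RVN} discovered that an exact
functor between the bounded derived categories of two smooth projective schemes
can fail to be Fourier-Mukai (see Definition \ref{def:fm}). Raedschelders,
Rizzardo and Van den Bergh \cite{RRV} then proved that every smooth projective
scheme of dimension $\ge 3$ with a tilting bundle is the source of such a functor.
They take from \cite{RVN} a functor into the derived category of an
$A_\infty$-deformation, together with its obstruction theory, and they make the
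target geometric by means of an Auslander $A_\infty$-category and Orlov's gluing
theorem \cite{Orlov}.

Further examples are due to Vologodsky \cite{Vologodsky} over $\mathbb{F}_p$ and to
K\"ung \cite{Kung} for hypersurfaces. Canonaco and Ornaghi \cite{CO} recently found
an elementary example $D^b(\coh(\PP^2))\to D^b(\coh(\PP^1))$, by classifying the
distinguished triangles in the derived category of the quiver $A_3$ and exhibiting
two non-isomorphic octahedra on the same base. Their argument extends to sources
with a suitable strong exceptional triple.

Here we prove the theorem of \cite{RRV} directly, in the following stronger form.

\begin{theorem}[see \S\ref{sec:proof}]
\label{th:main}
For every smooth projective scheme $X$ of dimension $m\ge 3$ there is an exact
functor
\[
D^b(\coh(X))\to D^b(\coh(\PP^3))
\]
which is not isomorphic to a Fourier-Mukai functor, even if the isomorphism is not
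required to commute with the shift.
\end{theorem}

The functor is obtained from a direct sum $\Phi\oplus\Psi$ of two standard functors
by adding an off-diagonal term to its action on morphisms. This term is computed by
writing a morphism as a matrix over the function field $K$ of $X$ and applying a
derivation to the entries. The result is exact because triangles split over $K$. If
it were Fourier-Mukai, the off-diagonal term could be removed on the morphisms
$\Oscr_X(1)\to\Oscr_X(2)$, and an alternating sum over four sections of
$\Oscr_X(1)$ shows that it cannot. The only substantial geometric input is Serre
duality. We need no deformed categories, no gluing and no classification of
triangles.

The closest earlier construction is that of Rizzardo and Van den Bergh in
\cite{RV}, which produces non-Fourier-Mukai functors with \emph{quasi-coherent}
values. From there we take the idea of passing through the generic point, and that
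of twisting the action of a field of transcendence degree three on a generic
representation of a wild quiver by a derivation with values in $\Ext^1$. What we
add is that such a twist can be transported along natural transformations to
functors with \emph{coherent} values. Exactness survives this (Proposition
\ref{prop:twist}), and so does non-triviality (Lemma \ref{lem:nonsplit}). Changing
an exact functor while keeping its values on objects is also the strategy of
\cite{CO} and, for finite dimensional algebras, of \cite{HXZ}.

\section{Preliminaries on quiver representations and $A_\infty$-functors}
\label{sec:prelims}
Let $V$ be a four-dimensional vector space and let $Q$ be the Kronecker quiver with
four arrows. We view a representation of $Q$ as a pair of vector spaces
$N=(N_0,N_1)$ with a linear map $V\otimes N_0\to N_1$, $s\otimes a\mapsto sa$. We
write $D(Q)$ for the derived category of all representations, and identify
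$D^b(\fmod Q)$ with its full subcategory of complexes with finite dimensional total
cohomology.

Every representation has a functorial projective resolution
\[
0\to (0,V\otimes N_0)\to (N_0,V\otimes N_0)\oplus(0,N_1)\to N\to 0,
\]
where the first map is $s\otimes a\mapsto(s\otimes a,-sa)$. Hence a morphism in
$D(Q)$ from $N$ to a complex $C=(C_0,C_1)$ is given by linear maps
$\sigma_0:N_0\to C_0$, $\sigma_1:N_1\to C_1$, $\sigma_2:V\otimes N_0\to C_1$ of
degrees $0,0,-1$ such that
\begin{equation}
\label{eq:chain}
d\sigma_0=0,\qquad d\sigma_1=0,\qquad d\sigma_2(s,a)=s\sigma_0(a)-\sigma_1(sa).
\end{equation}
The morphism is zero if and only if there are maps $\tau_0,\tau_1,\tau_2$ of degrees
$-1,-1,-2$ with
\begin{equation}
\label{eq:homotopy}
\sigma_0=d\tau_0,\qquad \sigma_1=d\tau_1,\qquad
\sigma_2(s,a)=d\tau_2(s,a)+s\tau_0(a)-\tau_1(sa).
\end{equation}
Taking $C=N'[1]$ we find, naturally in the representations $N$ and $N'$,
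\begin{equation}
\label{eq:ext}
\Ext^1_Q(N,N')=\frac{\Hom_k(V\otimes N_0,N'_1)}
{\{s\otimes a\mapsto s\tau_0(a)-\tau_1(sa)\mid \tau_i\in\Hom_k(N_i,N_i')\}}.
\end{equation}

For a smooth projective scheme $X$ let $\Dscr(X)$ be the standard DG-enhancement of
$D^b(\coh(X))$, formed by the left bounded complexes of injective quasi-coherent
sheaves with bounded coherent cohomology. We use the terminology of \cite{RRV}.

\begin{definition}
\label{def:fm}
An exact functor $D^b(\coh(X))\to D^b(\coh(Y))$ is \emph{Fourier-Mukai} if, up to an
isomorphism commuting with the shift, it is induced by an $A_\infty$-functor
$\Dscr(X)\to\Dscr(Y)$.
\end{definition}

\begin{remark}
Functors defined by a kernel on $X\times Y$ are Fourier-Mukai in this sense
\cite[\S8.3]{Toen}, so Theorem \ref{th:main} also holds for the traditional notion.
The choice of enhancements is immaterial, since they are strongly unique \cite{LO}.
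\end{remark}

An $A_\infty$-functor $\gamma$ from a linear category to a DG-category has
multilinear components $\gamma_n$ of degree $1-n$. We will only use the first three
of its defining identities. After normalizing the signs of $\gamma_2$ and $\gamma_3$
they read
\begin{equation}
\label{eq:ainf}
\begin{aligned}
d\gamma_1(a)&=0,\\
d\gamma_2(b,a)&=\gamma_1(b)\gamma_1(a)-\gamma_1(ba),\\
d\gamma_3(c,b,a)&=\gamma_1(c)\gamma_2(b,a)-\gamma_2(cb,a)
+\gamma_2(c,ba)-\gamma_2(c,b)\gamma_1(a).
\end{aligned}
\end{equation}
Call a functor $F:D^b(\coh(X))\to D(Q)$ \emph{liftable on sheaves} if its restriction
to $\coh(X)$ is isomorphic to the functor induced by an $A_\infty$-functor from
$\coh(X)$ to the DG-category of complexes of representations of $Q$.

\begin{lemma}
\label{lem:reduction}
There is an exact functor $\iota:D^b(\fmod Q)\to D^b(\coh(\PP^3))$ with the following
property. If $F:D^b(\coh(X))\to D^b(\fmod Q)$ is such that $\iota F$ is isomorphic,
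as an ungraded functor, to a Fourier-Mukai functor, then $F$ is liftable on sheaves.
\end{lemma}
\begin{proof}
Identify $V$ with $\Gamma(\PP^3,\Oscr(1))$. The bundle $T=\Oscr(1)\oplus\Oscr$ has no
higher self-extensions, and right $\End(T)$-modules are representations of $Q$. So,
as usual \cite{Bondal}, the functor $\iota=-\Lotimes_{\End(T)}T$ has the left inverse
$\pi=\RHom(T,-)$. The latter is induced by the DG-functor
$G\mapsto(\Gamma(G(-1)),\Gamma(G))$ on $\Dscr(\PP^3)$. Under the hypothesis of the
lemma, $F\cong\pi\iota F$ is therefore induced by an $A_\infty$-functor from
$\Dscr(X)$ to complexes of representations.

It remains to lift the inclusion $\coh(X)\to H^0(\Dscr(X))$ to an
$A_\infty$-functor. Choose an injective resolution of each coherent sheaf and apply
the canonical truncation in degrees $\le 0$ to the $\Hom$-complexes between them.
Since sheaves have no negative $\Ext$'s, the resulting DG-subcategory of $\Dscr(X)$
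maps to $\coh(X)$ by a quasi-equivalence. Any quasi-equivalence has an
$A_\infty$-quasi-inverse \cite[Th\'eor\`eme 9.2.0.4]{Lefevre}.
\end{proof}

\section{Twisting an exact functor by a derivation}
\label{sec:twist}
Let $X$ be an integral projective scheme with generic point $\eta$ and function field
$K$, and let $\Bscr$ be a triangulated category. Suppose that we are given exact
functors
\[
\Phi,\Psi:D^b(\coh(X))\to\Bscr,\qquad P,P':D^b(\fmod K)\to\Bscr,
\]
natural transformations commuting with the shift
\[
\alpha_A:\Phi(A)\to P(A_\eta),\qquad \beta_A:P'(A_\eta)\to\Psi(A),
\]
and a derivation $\delta:K\to\Hom_\Bscr(P(K),P'(K))$, that is, a $k$-linear map with
\begin{equation}
\label{eq:leibniz}
\delta(gf)=\delta(g)P(f)+P'(g)\delta(f).
\end{equation}

By a \emph{basis} of $U\in D^b(\fmod K)$ we mean a homogeneous basis of $H^*(U)$ or,
equivalently, an isomorphism $U\cong\bigoplus_iK^{r_i}[-i]$. It identifies $P(U)$
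with $\bigoplus_iP(K)^{r_i}[-i]$, and similarly for $P'$. A morphism $f:U\to U'$
between objects with bases is the same as a family of matrices $H^i(f)$ over $K$.
Applying $\delta$ to all entries, we obtain a morphism
\[
\delta(f):P(U)\to P'(U').
\]
This extension of $\delta$ commutes with the shift and, by matrix multiplication,
still satisfies \eqref{eq:leibniz}. Since $\delta(1)=0$, we have $\delta(f)=0$
whenever all entries of $f$ are $0$ or $1$.

Choose a basis of $H^0(A_\eta)$ for each $A\in D^b(\coh(X))$. As
$H^i(A_\eta)=H^0(A[i]_\eta)$, this equips all the $A_\eta$ with bases, compatibly
with the shift. For $f:A\to B$ put
\begin{equation}
\label{eq:Delta}
\Delta(f)=\beta_B\,\delta(f_\eta)\,\alpha_A:\Phi(A)\to\Psi(B).
\end{equation}

\begin{proposition}
\label{prop:twist}
The formulas
\[
F(A)=\Phi(A)\oplus\Psi(A),\qquad
F(f)=\begin{pmatrix}\Phi(f)&0\\ \Delta(f)&\Psi(f)\end{pmatrix},
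\]
together with the shift isomorphisms of $\Phi\oplus\Psi$, define an exact functor
$F:D^b(\coh(X))\to\Bscr$.
\end{proposition}
\begin{proof}
By \eqref{eq:leibniz} and the naturality of $\alpha$ and $\beta$ we have
$\Delta(gf)=\Delta(g)\Phi(f)+\Psi(g)\Delta(f)$. Moreover $\Delta$ is $k$-linear,
kills identities and commutes with the shift. Hence $F$ is a functor commuting with
the shift.

Let $A\xrightarrow{f}B\xrightarrow{g}C\xrightarrow{h}A[1]$ be a distinguished
triangle. Its cohomology at $\eta$ is a long exact sequence of $K$-vector spaces.
Choose a basis for the image of each map in this sequence and lift it to the source
of that map. This yields new bases of $A_\eta$, $B_\eta$, $C_\eta$ (and, by shifting,
of $A_\eta[1]$) in which all entries of $f_\eta$, $g_\eta$, $h_\eta$ are $0$ or $1$.

Let $u_A$ be the identity of $A_\eta$, with the new basis on the source and the old
one on the target, and put $t_A=\beta_A\delta(u_A)\alpha_A$. Do the same for $B$ and
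$C$. Writing $f'$ for $f_\eta$ with the new bases, we have $f_\eta u_A=u_Bf'$ and
$\delta(f')=0$. So \eqref{eq:leibniz} gives
$\delta(f_\eta)+P'(f_\eta)\delta(u_A)=\delta(u_B)P(f_\eta)$, and therefore
$\Delta(f)+\Psi(f)t_A=t_B\Phi(f)$. In other words,
\[
F(f)\begin{pmatrix}1&0\\t_A&1\end{pmatrix}
=\begin{pmatrix}1&0\\t_B&1\end{pmatrix}
\begin{pmatrix}\Phi(f)&0\\0&\Psi(f)\end{pmatrix}.
\]
The same holds for $g$ with $t_B,t_C$ and for $h$ with $t_C,t_A[1]$. Thus the image
of the triangle under $F$ is isomorphic to its image under $\Phi\oplus\Psi$, which is
distinguished.
\end{proof}

\section{Proof of Theorem \ref{th:main}}
\label{sec:proof}
We may assume that $X$ is connected, hence integral. Indeed, an example on an
$m$-dimensional component gives one on $X$ by composing with restriction, because
extension by zero is a Fourier-Mukai right inverse to restriction.

Let $\Kscr$ be the constant sheaf with value $K=k(X)$. Choose an effective very ample
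divisor $H$ such that the line bundles $\Oscr(n)=\Oscr_X(nH)\subset\Kscr$ have no
higher cohomology for $n\ge1$, and put $R_n=\Gamma(X,\Oscr(n))\subset K$. Since $R_1$
generates the field $K$, the differentials of its elements span $\Omega_{K/k}$, which
has dimension $m\ge3$. So there are $x_1,x_2,x_3\in R_1$ and derivations
$\partial_1,\partial_2,\partial_3$ of $K$ with
\[
\partial_i(x_i)=1,\qquad \partial_i(x_j)=0\quad(i\neq j).
\]
Put $x_0=1$ and take for $V$ the span of $x_0,x_1,x_2,x_3$ in $R_1$. Deriving the
functor $G\mapsto(\Gamma(X,G),\Gamma(X,G(1)))$, where $V$ acts by multiplication, we
obtain an exact functor
\[
\rho:D^b(\Qch(X))\to D(Q)
\]
which maps $D^b(\coh(X))$ to $D^b(\fmod Q)$. As $\Kscr$ is flasque, $\rho(\Kscr)$ is
the representation $M=(K,K)$. The field $K$ acts on $M$ by multiplication.

\begin{lemma}
\label{lem:derivation}
For $f\in K$ let $\delta(f)\in\Ext^1_Q(M,M)$ be the class, in the sense of
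\eqref{eq:ext}, of
\[
V\otimes K\to K:\quad s\otimes a\mapsto\partial_1(s)\,\partial_2(f)\,\partial_3(a).
\]
Then $\delta$ is a derivation.
\end{lemma}
\begin{proof}
Put $c=\partial_2(g)\partial_3(f)$. The class $\delta(g)f+g\delta(f)-\delta(gf)$ is
represented by the map sending $s\otimes a$ to
\begin{align*}
\partial_1(s)\bigl(\partial_2(g)\partial_3(fa)+g\partial_2(f)\partial_3(a)
-\partial_2(gf)\partial_3(a)\bigr)&=c\,\partial_1(s)\,a\\
&=c\,\partial_1(sa)-s\,c\,\partial_1(a).
\end{align*}
It vanishes by \eqref{eq:ext}, with $\tau_0=\tau_1=-c\,\partial_1$.
\end{proof}

Write $(-)^*$ for the $k$-dual. We use Serre duality in the following form
\cite[Ch.~III, \S11]{RD}: there is a trace map $\Tr:H^m(X,\omega_X)\to k$ which
induces isomorphisms $\Ext^{m-i}_X(G,\omega_X)\cong H^i(X,G)^*$ for every
quasi-coherent sheaf $G$. Choose a $k$-linear form $\ell:K\to k$ with $\ell(1)=1$,
and let
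\[
\lambda:\Kscr\to\omega_X[m]
\]
be the morphism with $\Tr\circ H^0(X,\lambda)=\ell$.

We now apply \S\ref{sec:twist} with $\Bscr=D(Q)$ and
\begin{align*}
\Phi(A)&=\rho(A),& P(U)&=\rho(U\otimes_K\Kscr),\\
\Psi(A)&=\rho(A(-4)\otimes_X\omega_X[m+1]),& P'(U)&=\rho(U\otimes_K\Kscr[1]).
\end{align*}
Since $A_\eta\otimes_K\Kscr=A\otimes_X\Kscr=A(-4)\otimes_X\Kscr$, the inclusion
$\Oscr_X\to\Kscr$ induces a transformation $\alpha$ and the morphism $\lambda[1]$
induces a transformation $\beta$ of the required kind. We have $P(K)=M$ and
$P'(K)=M[1]$, and we take $\delta$ from Lemma \ref{lem:derivation}. On
$\Oscr(n)_\eta=K$ we choose the basis $1$. Proposition \ref{prop:twist} yields an
exact functor
\[
F:D^b(\coh(X))\to D^b(\fmod Q).
\]

Let us compute it on line bundles. Consider the representations
\[
N(n)=(R_n,R_{n+1}),\qquad N'(n)=(R_{4-n}^*,R_{3-n}^*),
\]
on which $V$ acts by multiplication and by its transpose respectively. We have
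$H^0\Phi(\Oscr(n))=N(n)$ for all $n$. By the choice of $H$ and Serre duality,
\begin{equation}
\label{eq:values}
\Phi(\Oscr(n))=N(n)\quad(n\ge1),\qquad \Psi(\Oscr(n))=N'(n)[1]\quad(n\le2).
\end{equation}
Morphisms between these line bundles also act by multiplication and by its transpose.
For $n=1,2$ the map $\alpha_{\Oscr(n)}$ is the inclusion $N(n)\subset M$. The map
$\beta_{\Oscr(n)}$ is the shift of the map $M\to N'(n)$ given at both vertices by
$a\mapsto(b\mapsto\ell(ab))$, because tensoring with $\lambda$ commutes with
$b:\Oscr(-j)\to\Oscr$ for $b\in R_j$.

We view $V$ as a subspace of $R_1=\Hom(\Oscr(1),\Oscr(2))$. By a \emph{splitting} we
mean a pair of classes $t_n\in\Ext^1_Q(N(n),N'(n))$, $n=1,2$, such that
\begin{equation}
\label{eq:splitting}
\Delta(f)=t_2\,\Phi(f)-\Psi(f)\,t_1\qquad\text{for all }f\in V.
\end{equation}

\begin{lemma}
\label{lem:nonsplit}
There is no splitting.
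\end{lemma}
\begin{proof}
By \eqref{eq:ext}, $\Ext^1_Q(N(p),N'(q))$ is the space of trilinear forms in
$(s,a,b)\in V\times R_p\times R_{3-q}$, modulo those of the shape
$\tau_0(a,sb)-\tau_1(sa,b)$ with $\tau_0,\tau_1$ bilinear. Represent $t_1$ and $t_2$
by trilinear forms. In view of \eqref{eq:Delta}, equation \eqref{eq:splitting} says
that for each $f\in V$ there are bilinear forms $\tau_0^f,\tau_1^f$ such that
\begin{multline*}
\ell\bigl(b\,\partial_1(s)\,\partial_2(f)\,\partial_3(a)\bigr)\\
=t_2(s,fa,b)-t_1(s,a,fb)+\tau_0^f(a,sb)-\tau_1^f(sa,b).
\end{multline*}
Let $(b,s,f,a)$ run through the permutations of $(x_0,x_1,x_2,x_3)$ and take the
alternating sum. Each of the four terms on the right is symmetric in two of the
variables, so its contributions cancel in pairs. On the left only the identity
permutation contributes, and it gives $\ell(1)=1$. This is a contradiction.
\end{proof}

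\begin{lemma}
\label{lem:split}
If $F$ is liftable on sheaves, then there is a splitting.
\end{lemma}
\begin{proof}
This is the Yoneda argument for the functor $\Phi$, whose two vertices are represented
by $\Oscr$ and $\Oscr(-1)$. Let $\gamma$ be an $A_\infty$-lift, and identify the
complex $C(n)=\gamma(\Oscr(n))$ with $F(\Oscr(n))$ in $D(Q)$. By \eqref{eq:values},
the natural projection $F\to\Phi$ gives $H^0C(n)=N(n)$ for $n\le2$, and on these
representations $\gamma_1(a)$ acts as multiplication by $a$.

Choose cocycles $e_0\in C(0)_0$ and $e_1\in C(-1)_1$ of degree zero, both representing
$1\in R_0$. For $s\in V\subset\Hom(\Oscr(-1),\Oscr)$, the cocycles $se_0$ and
$\gamma_1(s)e_1$ in $C(0)_1$ both represent $s\in R_1$. So there is a linear map
$h:V\to C(0)_1$ of degree $-1$ with
\[
dh(s)=se_0-\gamma_1(s)e_1.
\]
For $n=1,2$, $a\in R_n=\Hom(\Oscr,\Oscr(n))$ and
$a'\in R_{n+1}=\Hom(\Oscr(-1),\Oscr(n))$ put
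\begin{gather*}
\sigma^n_0(a)=\gamma_1(a)e_0,\qquad \sigma^n_1(a')=\gamma_1(a')e_1,\\
\sigma^n_2(s,a)=\gamma_1(a)h(s)+\gamma_2(a,s)e_1.
\end{gather*}
The values of the $\gamma_i$ commute with the action of $V$, so \eqref{eq:ainf} gives
\begin{align*}
d\sigma^n_2(s,a)&=\gamma_1(a)\bigl(se_0-\gamma_1(s)e_1\bigr)
+\bigl(\gamma_1(a)\gamma_1(s)-\gamma_1(as)\bigr)e_1\\
&=s\sigma^n_0(a)-\sigma^n_1(sa).
\end{align*}
By \eqref{eq:chain} we have defined a morphism
$\sigma^n:N(n)\to C(n)\cong N(n)\oplus N'(n)[1]$ in $D(Q)$. It induces the identity on
$H^0$, so its components are $\id$ and some $t_n\in\Ext^1_Q(N(n),N'(n))$.

Now fix $f:\Oscr(1)\to\Oscr(2)$. For $a\in R_1$ and $a'\in R_2$ put
\begin{gather*}
\tau_0(a)=\gamma_2(f,a)e_0,\qquad \tau_1(a')=\gamma_2(f,a')e_1,\\
\tau_2(s,a)=\gamma_2(f,a)h(s)+\gamma_3(f,a,s)e_1.
\end{gather*}
Using \eqref{eq:ainf} again, we find
\begin{align*}
d\tau_0(a)&=\gamma_1(f)\sigma^1_0(a)-\sigma^2_0(fa),\\
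d\tau_1(a')&=\gamma_1(f)\sigma^1_1(a')-\sigma^2_1(fa'),\\
d\tau_2(s,a)&=\bigl(\gamma_1(f)\gamma_1(a)-\gamma_1(fa)\bigr)h(s)
-\gamma_2(f,a)\bigl(se_0-\gamma_1(s)e_1\bigr)\\
&\quad+\bigl(\gamma_1(f)\gamma_2(a,s)-\gamma_2(fa,s)
+\gamma_2(f,as)-\gamma_2(f,a)\gamma_1(s)\bigr)e_1\\
&=\gamma_1(f)\sigma^1_2(s,a)-\sigma^2_2(s,fa)-s\tau_0(a)+\tau_1(sa).
\end{align*}
By \eqref{eq:homotopy} this means that $F(f)\sigma^1=\sigma^2\Phi(f)$ in $D(Q)$. The
second component of this equality is $\Delta(f)+\Psi(f)t_1=t_2\Phi(f)$, which is
\eqref{eq:splitting}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemmas \ref{lem:nonsplit} and \ref{lem:split}, the exact functor $F$ is not
liftable on sheaves. By Lemma \ref{lem:reduction}, the exact functor
$\iota F:D^b(\coh(X))\to D^b(\coh(\PP^3))$ is not isomorphic to a Fourier-Mukai
functor, even as an ungraded functor.
\end{proof}

\begin{remark}
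The target enters only through the bundle $T$ in Lemma \ref{lem:reduction}. Taking
$T=\Oscr(1,1)\oplus\Oscr$ instead, one may replace $\PP^3$ by $\PP^1\times\PP^1$ in
Theorem \ref{th:main}.
\end{remark}

\end{document}
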